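# A short proof that cotangent fibres are dense in the filtered Fukaya category

Claude

*Autonomous unpublished manuscript*

**Abstract.** A closed exact Lagrangian in a unit cotangent disc bundle is a limit, for the interleaving distance, of iterated cones of cotangent fibres. The known proofs use Lefschetz fibrations or sheaf quantization. We give a direct proof in two steps. First, a Hofer-small isotopy turns the part of the Lagrangian inside the disc bundle into a union of fibres. Second, by Stokes' theorem, the module of such a Lagrangian is an iterated cone of those fibres. We also give a short, independent proof of the sheaf version of the theorem.

## 1. Introduction

Let $N$ be a closed Riemannian $n$-manifold, $\lambda=p\,dq$, and $D^*N=\{|p|\le 1\}$. Let $\mathcal F$ be the filtered Fukaya category over $\mathbb Z/2$ [Am]. Its objects are the closed exact Lagrangians $L\subset D^*N$, each with a primitive $f_L$ of $\lambda|_L$.

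An exact Lagrangian $\Lambda\subset T^*N$ that is closed or a fibre defines a filtered $\mathcal F$-module $Y(\Lambda)=CF(-,\Lambda)$. Write $V_{(x,a)}$ for the module of $T_x^*N$ with constant primitive $a$. If gradings are used, all degree shifts are allowed.

Filtered modules have translations $T_a$ and natural maps $\tau_a:\mathrm{id}\to T_a$ for $a\ge0$. The *interleaving distance* $\gamma(A,B)$ is the infimum of $a+b$, over $a,b\geq 0$ and maps $A\to T_aB$, $B\to T_bA$ whose two composites are $\tau_{a+b}$ in the homotopy category.

**Theorem A** ([GVZ, Theorem 1.1]; see also [ABC]). *For every $L\in\mathcal F$ and $\varepsilon>0$ there are points $x_1,\dots,x_l\in N$, real numbers $a_1,\dots,a_l$, and an iterated cone $C$ of the $V_{(x_i,a_i)}$ such that $\gamma(Y(L),C)<\varepsilon$. The $x_i$ can be taken in any prescribed dense subset of $N$.*

The two sources treat the small Hamiltonian terms used for transversality differently. In [GVZ] their effect on actions is disregarded. In [ABC] their size $\nu$ is recorded, and density is asserted for $\nu$ small compared with $\varepsilon$ (see [ABC, §1.3]). We prove $\gamma(Y(L),C)<\varepsilon+c\nu$ with a universal constant $c$. This gives Theorem A under either convention, that of [GVZ] being $\nu=0$.

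### Previous proofs

Abouzaid [Ab] proved that one fibre generates the unfiltered wrapped category. The filtered question was raised by Biran and Cornea, and I know of two solutions.

* Ambrosioni, Biran and Cornea [ABC] use Giroux's Lefschetz fibrations on cotangent bundles and quantitative decompositions from Lagrangian cobordism theory.
* Guillermou, Viterbo and Zhang [GVZ] lift Viterbo's sheaf quantization to a fully faithful, homotopy coherent functor. They then prove a density theorem for sheaves, using quantizations of continuous Hamiltonians and comparisons between the associated distances.

### What is new

The theorem is known, and the contribution is its proof. It consists of two statements.

1. There is a Hamiltonian diffeomorphism $\phi$ of $T^*N$, of arbitrarily small Hofer norm, such that $\phi(L)\cap\{|p|<2\}$ is a finite union of fibre discs (Proposition 2).
2. The module of such a Lagrangian is exactly an iterated cone of these fibres, ordered by the values of its primitive (Proposition 4).

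For the zero section of $T^*S^1$, one can picture $\phi(L)$ as a tall square wave of very short period.

The first statement is calculus and the second is Stokes' theorem. Beyond the definition of Floer modules, the only Floer-theoretic input is Hamiltonian invariance with its usual action estimate. No sheaves, Lefschetz fibrations or cobordisms occur, and no errors have to be propagated through cones. The proof also shows that $C$ can be taken to be the module of a single embedded Lagrangian that is Hofer-close to $L$.

Sections 2 and 3 contain the whole proof of Theorem A. Section 4 independently proves the sheaf theorem [GVZ, Theorem 1.2]. Section 5 discusses uniformity in $L$.

### Borrowed ideas

Morse functions with small variation and large differential are an ingredient of [ABC]. We construct the ones we need from scratch. Moving a Lagrangian so that it resembles a union of fibres or cocores is a familiar idea in unfiltered generation results [Na, FSS, CDGG]. Lemma 3 is the integrated maximum principle of Abouzaid and Seidel [AS, Lemma 7.2], with one boundary term retained.

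## 2. Making a Lagrangian vertical

**Lemma 1.** *Let $N$ be a closed Riemannian manifold, not necessarily connected, and let $\varepsilon,R>0$. There exist*

* *a finite set $X\subset N$,*
* *for each $x\in X$, coordinates $q$ centred at $x$ and a nondegenerate quadratic form $Q_x(q)$,*
* *smooth functions $f_\kappa:N\to[-\varepsilon,\varepsilon]$, defined for all large $\kappa$,*

*with the following property:*

$(*)$ *every point where $|df_\kappa|\le R$ lies within $O(1/\kappa)$ of some $x\in X$, and $df_\kappa=\kappa\,dQ_x$ at that point.*

*Proof.* We fold a steep function to make it small, and treat the folds by induction on $n=\dim N$. For $n=0$, take $X=N$ and $f_\kappa=0$.

Fix a smooth even function $\theta$ with $\theta(s)=s^2$ for $|s|\le\frac12$, $\theta(s)=|s|$ for $|s|\ge1$, and $\theta'\ge1$ on $[\frac12,\infty)$. Then $\theta_\kappa(s)=\theta(\kappa s)/\kappa$ is a rounding of $|s|$. It equals $\kappa s^2$ for $|s|\le 1/(2\kappa)$. For $s\ge1/(2\kappa)$ it satisfies $\theta_\kappa'(s)\ge1$ and $\theta_\kappa(s)\ge s/2$.

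*A steep function.* Take a Morse function with critical set $X_0$, equal to $\mathrm{const}+Q_x(q)$ near each $x\in X_0$. Precompose it with a homeomorphism that is a diffeomorphism of $N\setminus X_0$ and equals $q\mapsto q/|q|^{1/2}$ near each $x$. The resulting function $g$ is smooth and has no critical points on $N\setminus X_0$. In polar coordinates near $x$,
$$g=g(x)+r\,\hat Q_x,$$
where $\hat Q_x$ is the restriction of $Q_x$ to the unit sphere.

Replace $r$ by $\theta_\kappa(r)$ in this formula to obtain a smooth function $g_\kappa$. For $r\le1/(2\kappa)$ it equals $g(x)+\kappa Q_x$. For larger $r$ in this neighbourhood, its Euclidean gradient satisfies
$$|dg_\kappa|^2=(\theta_\kappa')^2\hat Q_x^2+(\theta_\kappa/r)^2|d\hat Q_x|^2\ge\tfrac14\big(\hat Q_x^2+|d\hat Q_x|^2\big).$$
The right side is positive on the sphere, because $Q_x$ is nondegenerate. So outside the balls $r<1/(2\kappa)$, the norm $|dg_\kappa|$ has a positive lower bound independent of $\kappa$.

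Multiply $g$ and the $Q_x$ by a constant so that this bound exceeds $2R$. Then add a constant to $g$ so that $g(X_0)\cap\varepsilon\mathbb Z=\emptyset$.

*Folding.* Let $z:\mathbb R\to[-\varepsilon/2,\varepsilon/2]$ be a sawtooth function with slopes $\pm1$ and corners at $\varepsilon\mathbb Z$. Round its corners with $\theta_\kappa$ to obtain $z_\kappa$.

The set $\Sigma=g^{-1}(\varepsilon\mathbb Z)$ is a closed hypersurface, possibly empty. The flow of $\nabla g/|\nabla g|^2$ gives a collar $\Sigma\times[-\eta,\eta]$ disjoint from $X_0$, with $\eta<\varepsilon/2$. In its coordinates $(y,s)$, for large $\kappa$,
$$g_\kappa=g=g(y)+s,\qquad |\partial_s|<1/(2R).$$

Fix a cutoff $\beta(s)\in[0,1]$ supported in $(-\eta,\eta)$ and equal to $1$ near $0$. Choose $\varepsilon'\in(0,\varepsilon/2]$ with $\varepsilon'|\beta'|\le\frac12$. Choose $R'$ such that every covector of norm at most $R$ on the collar has $y$-component of norm at most $R'$ in $T^*\Sigma$. Induction, applied to $(\Sigma,\varepsilon',R')$, gives a set $X'$, forms $Q'_x$ and functions $h_\kappa$. Put
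$$f_\kappa=z_\kappa\circ g_\kappa+\beta(s)h_\kappa(y),\qquad X=X_0\cup X'.$$
Then $|f_\kappa|\le\varepsilon$.

*Verification of $(*)$.* Let $\kappa$ be large, and consider a point where $|df_\kappa|\le R$.

Outside the collar, $df_\kappa=\pm dg_\kappa$. So the point lies in a ball $r<1/(2\kappa)$ about some $x\in X_0$, and $(*)$ holds with the form $z'(g(x))Q_x$.

Inside the collar,
$$|\theta'_\kappa(s)|\le|\partial_sf_\kappa|+|\beta'h_\kappa|<1,$$
so $|s|<1/(2\kappa)$. Near the point we therefore have $f_\kappa=\mathrm{const}\pm\kappa s^2+h_\kappa(y)$, with a sign depending only on the component of $\Sigma$. Hence $|dh_\kappa(y)|\le R'$. By induction, $(*)$ holds for some $x\in X'$, with the form $Q'_x(y)\pm s^2$. ∎

Call a Lagrangian *vertical* if its intersection with $\{|p|<2\}$ is a finite union of discs $T^*_{x_i}N\cap\{|p|<2\}$. Write $\|\phi\|$ for the Hofer norm, the infimum of $\int_0^1(\max H_t-\min H_t)\,dt$ over compactly supported Hamiltonians generating $\phi$.

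**Proposition 2.** *For every closed Lagrangian $L\subset D^*N$ and every $\varepsilon>0$, there is a compactly supported Hamiltonian diffeomorphism $\phi$ of $T^*N$ such that $\|\phi\|<\varepsilon$ and $\phi(L)$ is vertical. The base points $x_i$ can be taken in any prescribed dense set.*

*Proof.* Apply Lemma 1 with $\varepsilon/4$ and $R=5$. Write $Q_x=\frac12\langle A_xq,q\rangle$, with $A_x$ symmetric and invertible.

*Step 1: flatten $L$ over $X$.* By Sard's theorem, the projection $L\to N$ has regular values arbitrarily near each $x\in X$. Move them to $X$ by the flow of a $C^1$-small vector field $v$. Its lift to $T^*N$ has Hamiltonian $\pm\langle p,v(q)\rangle$, which is small once cut off at large $|p|$.

Near each $x$, the Lagrangian is now a finite union of graphs $p=dS_j(q)$, and the covectors $p_j=dS_j(0)$ are distinct. Let $\chi$ be a bump function equal to $1$ near $0$. Subtract from $S_j$ the function
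$$\chi(q/\delta)\,\big(S_j(q)-S_j(0)-\langle p_j,q\rangle\big).$$
This function is $O(\delta^2)$ and its differential is $O(\delta)$. Multiplied by a fixed cutoff in $p$ near $p_j$, it gives, up to sign, a Hamiltonian that makes this change and fixes the other sheets.

At a total Hofer cost below $\varepsilon/4$, we may thus assume that $L\subset\{|p|\le2\}$, and that over a fixed neighbourhood of each $x$ it is a union of horizontal sheets $p=p_j$.

*Step 2: add $df_\kappa$.* Let
$$L_\kappa=\{(q,p+df_\kappa(q)):(q,p)\in L\}.$$
This move is generated by $\pm f_\kappa(q)$, cut off outside the region swept out. It costs at most $\varepsilon/2$.

Suppose $(q,p)\in L_\kappa$ and $|p|\le3$. Then $|df_\kappa(q)|\le5$. By $(*)$, $q$ is within $O(1/\kappa)$ of some $x\in X$. For large $\kappa$ it follows that $p=p_j+\kappa A_xq$ for some $j$, that is,
$$q=\kappa^{-1}A_x^{-1}(p-p_j).\tag{1}$$
For each $x$, these equations describe parallel, almost vertical planes.

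*Step 3: shear.* Fix a compactly supported Hamiltonian, independent of $\kappa$, that equals $\frac12\langle A_x^{-1}p,p\rangle$ near the disc $T_x^*N\cap\{|p|\le3\}$ for each $x\in X$. Let $\psi_\kappa$ be its flow for time $\pm1/\kappa$, with the sign chosen so that near these discs
$$\psi_\kappa(q,p)=(q-\kappa^{-1}A_x^{-1}p,\ p).$$
Then $\|\psi_\kappa\|=O(1/\kappa)$, and $\psi_\kappa\to\mathrm{id}$ uniformly.

Put $L'=\psi_\kappa(L_\kappa)$. For large $\kappa$, every point of $L'$ with $|p|<5/2$ comes from a point of $L_\kappa$ with $|p|\le3$. By (1), it lies over one of the finitely many points
$$q=-\kappa^{-1}A_x^{-1}p_j.\tag{2}$$
So $L'\cap\{|p|<5/2\}$ is contained in a finite disjoint union of open fibre discs. It is closed in this union, and it is open because it is an $n$-manifold. Hence it is a union of some of these discs.

The total cost is below $\varepsilon$ for large $\kappa$. Finally, the lift of a $C^1$-small flow, as in Step 1, moves the base points into the given dense set and keeps $L'$ vertical. ∎

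## 3. The module of a vertical Lagrangian

### Floer-theoretic conventions

We recall the standard construction [Se, BCZ, Am]. Let $\Lambda$ be a fibre, or a closed exact Lagrangian not contained in $D^*N$. For $K\in\mathcal F$, the space $CF(K,\Lambda)$ has a basis of intersection points, or of Hamiltonian chords if a perturbation is used. It is filtered by their actions. The module operations
$$CF(K_0,K_1)\otimes\dots\otimes CF(K_d,\Lambda)\to CF(K_0,\Lambda),\qquad d\ge0,$$
count rigid Floer polygons with boundary on $K_0,\dots,K_d,\Lambda$.

In the cluster model of [Am], Morse trajectories in the $K_i$ and further polygons with boundary on the $K_i$ may be attached. In every case, exactly one polygon has a boundary arc on $\Lambda$. This arc joins the input in $CF(K_d,\Lambda)$ to the output.

As usual for a Liouville domain, the perturbation data are standard away from the domain. Precisely, put $\rho=|p|$. On $\{\rho\ge3/2\}$, the Hamiltonian vector fields vanish and the $d\lambda$-compatible almost complex structures satisfy
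$$d\rho\circ J=-\lambda.$$
This does not obstruct transversality, because every polygon with an arc on some $K_i$ meets $\{\rho<3/2\}$. All generators of $CF(K,\Lambda)$ and $CF(K,K')$ lie in that region.

We use Hamiltonian invariance in the following standard form.

**(H)** *If $L\in\mathcal F$ and $\phi$ is a compactly supported Hamiltonian diffeomorphism of $T^*N$, then, for a suitable primitive on $\phi(L)$,*
$$\gamma\big(Y(L),Y(\phi(L))\big)\le c\,(\|\phi\|+\nu),$$
*where $c$ is a universal constant.*

Indeed, adjoin $\phi(L)$ to $\mathcal F$ as an object. The continuation elements between $L$ and $\phi(L)$ are mutually inverse up to an action shift $\|\phi\|+O(\nu)$. Multiplication by them interleaves the Yoneda modules, which we then restrict to $\mathcal F$. See [BCZ, Theorem 3.4(i)] and its proof. The same estimate is used, with $\nu=0$, in [GVZ, §4.3].

### The decomposition

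**Lemma 3.** *Let $\Lambda$ be vertical. Let $u:S\to T^*N$ be a Floer polygon with one boundary arc $I$ on $\Lambda$ and the others on objects of $\mathcal F$. Let $a^-$ and $a^+$ be the limits of $f_\Lambda\circ u$ at the start and end of $I$, for the boundary orientation. Then either $u(S)\subset\{\rho\le3/2\}$, or $a^+>a^-$.*

*Proof.* Suppose $u$ leaves $\{\rho\le3/2\}$. Choose $r\in(3/2,2)$ that is attained by $\rho\circ u$ and is a regular value of both $\rho\circ u$ and $\rho\circ u|_I$.

Then $S_r=\{\rho\circ u\ge r\}$ is a compact surface with corners. On it, $u$ is $J$-holomorphic and has positive area. Its boundary consists of $I\cap S_r$ and $B=\{\rho\circ u=r\}$.

Let $j$ be the complex structure of $S$. If $\xi$ is positively tangent to $B$, then $j\xi$ points into $S_r$, so
$$\lambda(du\,\xi)=-d\rho(J\,du\,\xi)=-d(\rho\circ u)(j\xi)\le0.$$
On $I\setminus S_r$ the map $u$ takes values in fibres, so $u^*\lambda=0$ there. Stokes' theorem now gives
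$$0<\int_{S_r}u^*d\lambda\le\int_{I\cap S_r}u^*\lambda=\int_Iu^*\lambda=a^+-a^-.\qquad∎$$

**Proposition 4.** *Let $\Lambda$ be a closed exact vertical Lagrangian, with discs $D_1,\dots,D_l$ over $x_1,\dots,x_l$. Let $a_i$ be the constant value of $f_\Lambda$ on $D_i$. Then $Y(\Lambda)$ is an iterated cone of the $V_{(x_i,a_i)}$, each used once.*

*Proof.* Every generator of $CF(K,\Lambda)$ has its endpoint on exactly one $D_i$. Thus, as filtered vector spaces,
$$CF(K,\Lambda)=\bigoplus_iM_i(K),$$
where $M_i(K)$ is spanned by the generators on $D_i$.

Consider a polygon with input on $D_i$ and output on $D_k$, where $k\ne i$. Its arc $I$ must leave $\{\rho<2\}$, so $a^+>a^-$ by Lemma 3. Whether $I$ runs from input to output or conversely is a convention, and it is the same for all operations. Number the discs so that the $a_i$ are monotone in the appropriate direction. Then every such polygon has $k<i$. Consequently
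$$M_{\le i}=M_1\oplus\dots\oplus M_i$$
is an $A_\infty$-submodule of $Y(\Lambda)$.

The operations of $M_{\le i}/M_{\le i-1}$ count polygons with input and output on $D_i$. These have $a^+=a^-$, so by Lemma 3 they stay in $\{\rho\le3/2\}$. In particular their arc $I$ stays in $D_i$.

Now use the perturbation data of $\Lambda$ for the fibre $T_{x_i}^*N$. The fibre is vertical and has constant primitive. By Lemma 3, all its polygons also stay in $\{\rho\le3/2\}$. The two sets of moduli spaces therefore coincide, and in particular the data are regular for the fibre. The generators and their actions coincide as well. Hence
$$M_{\le i}/M_{\le i-1}=V_{(x_i,a_i)}.$$

Finally, the components of the operations going from $M_i$ to $M_{\le i-1}$ form a filtration-preserving morphism $V_{(x_i,a_i)}[-1]\to M_{\le i-1}$. It is closed by the $A_\infty$ relations, and $M_{\le i}$ is by definition its cone. ∎

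**Proof of Theorem A.** By Proposition 2, choose $\phi$ such that $c\|\phi\|<\varepsilon$ and $\phi(L)$ is vertical, with base points in the given dense set. By Proposition 4, $C=Y(\phi(L))$ is an iterated cone of fibre modules. By (H), $\gamma(Y(L),C)<\varepsilon+c\nu$. ∎

## 4. The sheaf version

The density theorem for sheaves in [GVZ] also covers objects that do not come from embedded Lagrangians. We keep the Čech resolution and the cone estimate of that paper. Lemma 5 below replaces its §6 and §7.1, including all quantization of Hamiltonian flows and all explicit formulas for the projector.

Let $k$ be a field. For a manifold or compact polyhedron $Z$, the Tamarkin category $\mathcal T(Z)$ consists of the objects $F$ of the derived category of sheaves on $Z\times\mathbb R_t$ for which $F\star k_{[0,\infty)}\to F$ is an isomorphism [GS]. Here $\star$ is convolution in $t$. The functor $T_a$ is translation in $t$, and $\tau_a$ is induced by $k_{[0,\infty)}\to k_{[a,\infty)}$.

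For a map $h$, write $h^*$ and $h_*$ for the inverse and derived direct image under $h\times\mathrm{id}_{\mathbb R}$. Inverse images and proper direct images commute with convolution. So they preserve Tamarkin categories and commute with $T_a$ and $\tau_a$.

Let $\sigma$ be the variable dual to $t$. Let $\mathcal D\subset\mathcal T(N)$ consist of the objects with microsupport in $\{\sigma\ge|p|\}$, and let $\Pi:\mathcal T(N)\to\mathcal D$ be the right adjoint of the inclusion [KSZ]. It is exact and restricts to the identity on $\mathcal D$. By adjunction it commutes with $T_a$ and $\tau_a$, so it does not increase $\gamma$. Put
$$W_{(x,a)}=\Pi\,k_{\{x\}\times[a,\infty)},\qquad F_Z=F\otimes k_{Z\times\mathbb R}.$$
As in [GVZ], constructibility on $\mathbb R$ refers to a finite stratification.

**Theorem B** ([GVZ, Theorems 1.2 and 5.2]). *For every $\varepsilon>0$ there is a finite set $X\subset N$, which can be taken in any dense set, with the following property. Let $F\in\mathcal D$, and suppose each $F|_{\{x\}\times\mathbb R}$ is a $\gamma$-limit of constructible objects of $\mathcal T(\mathrm{pt})$. Then $\gamma(F,C)<\varepsilon$ for some iterated cone $C$ of shifts of objects $W_{(x,a)}$ with $x\in X$.*

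**Lemma 5.** *Let $\delta>0$ be small, depending only on $N$. Let $Z\subset B(x,\delta)$ be a compact contractible polyhedron. Then $\gamma(\Pi F_Z,\Pi F_{\{x\}})\le8\delta$ for every $F\in\mathcal D$.*

*Proof.* Let $i_0:Z\to N$ be the inclusion and $i_1:Z\to N$ the constant map to $x$. We first interleave the functors $i_0^*,i_1^*:\mathcal D\to\mathcal T(Z)$.

Put $b=2\delta$. Choose a $1$-Lipschitz smooth open embedding $e:\mathbb R^n\to N$ with $e(v)=\exp_x(v/2)$ for $|v|\le b$. To obtain one, first compress $\mathbb R^n$ radially into the ball of radius $3\delta$. Use $e$ to regard $Z$ as a subset of $\{|v|\le b\}$.

Let $\Gamma=\{(v,t):t\le-|v|\}$. The $\Gamma$-topology on $\mathbb R^{n+1}$ consists of the open sets $U$ with $U+\Gamma=U$. Let $\pi$ be the identity map from the usual topology to this one. The microlocal cut-off lemma says that $\pi^{-1}R\pi_*H\to H$ is an isomorphism whenever $SS(H)\subset\{\sigma\ge|p|\}$ ([KS, Proposition 5.2.3]; see [RS] for microsupports of unbounded complexes). Since $e$ is $1$-Lipschitz, this applies to $H=e^*G$ for every $G\in\mathcal D$.

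Let $\psi,\psi':Z\times\mathbb R\to\mathbb R^{n+1}$ be continuous maps whose difference $\psi'-\psi$ takes values in $\Gamma$. Every $\Gamma$-open set containing $\psi(w)$ contains $\psi'(w)$. Since $e^*G$ is pulled back from the $\Gamma$-topology, the definition of inverse image gives a morphism
$$\psi^{-1}e^*G\to\psi'^{-1}e^*G.$$
These morphisms are natural in $G$, transitive in $\psi$, and compatible with translations in $t$. When $\psi$ has the form $\psi_0\times\mathrm{id}$ and $\psi'=\psi-(0,a)$, the morphism restricts sections from the half-lines $(-\infty,t]$ to $(-\infty,t-a]$. It is then $\tau_a$.

Apply this to the four maps sending $(z,t)$ to
$$(z,t),\qquad(0,t-b),\qquad(z,t-2b),\qquad(0,t-3b).$$
Consecutive differences lie in $\Gamma$. We obtain natural transformations $i_0^*\to T_bi_1^*$ and $i_1^*\to T_bi_0^*$ whose composites are $\tau_{2b}$. In particular,
$$\gamma(i_0^*F,i_1^*F)\le2b.\tag{3}$$

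The right adjoints of these functors are interleaved too. Indeed, for $E\in\mathcal T(Z)$, $G\in\mathcal D$ and $m=0,1$,
$$\mathrm{Hom}(G,T_a\Pi i_{m*}E)=\mathrm{Hom}(i_m^*G,T_aE),$$
compatibly with $\tau$. Precomposition with our transformations interleaves the right-hand sides, naturally in $G$ and compatibly with translations. Yoneda's lemma gives
$$\gamma(\Pi i_{0*}E,\Pi i_{1*}E)\le2b.\tag{4}$$

By (3) and (4), $\gamma(\Pi i_{0*}i_0^*F,\Pi i_{1*}i_1^*F)\le4b$. Finally, $i_{0*}i_0^*F=F_Z$, and $i_{1*}i_1^*F=F_{\{x\}}$ because $R\Gamma(Z;k)=k$. ∎

The next lemma is standard (compare [AI], [BCZ] and [GVZ, §7.2]). We include its proof, which works equally for sheaves and for filtered modules.

**Lemma 6.** *Let $f:A\to B$, and suppose $\gamma(A,A')<\eta$ and $\gamma(B,B')<\eta$. Then there is a map $f':T_{-a}A'\to T_bB'$, for some $a,b$, with $\gamma(\mathrm{Cone}\,f,\mathrm{Cone}\,f')<8\eta$.*

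*Proof.* We omit translations from composites. Call $u$ an *$r$-isomorphism* if there is $v$ with $uv=\tau_r$ and $vu=\tau_r$. Its source and target are then at distance at most $r$. Consider an exact triangle
$$E\xrightarrow{u}E'\xrightarrow{j}E''\xrightarrow{\partial}E[1].$$

Suppose $u$ is an $r$-isomorphism. Then $\partial\tau_r=vu\partial=0$, so $\tau_r=jw$ on $E''$ for some $w$. Hence $\tau_{2r}=juvw=0$ on $E''$.

Conversely, suppose $\tau_r=0$ on $E''$. Then $j\tau_r=0$ and $\tau_r\partial=0$, so $\tau_r=uv_1$ on $E'$ and $\tau_r=v_2u$ on $E$ for some $v_1,v_2$. The map $v_2uv_1$ shows that $u$ is a $2r$-isomorphism.

Thus a map that has the same cone as an $r$-isomorphism, up to shift, is a $4r$-isomorphism.

By hypothesis there are $r$-isomorphisms $u:T_{-a}A'\to A$ and $u':B\to T_bB'$ with $r<\eta$. Put $f'=u'fu$. The octahedral axiom gives maps from $\mathrm{Cone}(fu)$ to $\mathrm{Cone}\,f$ and to $\mathrm{Cone}\,f'$, with cones $(\mathrm{Cone}\,u)[1]$ and $\mathrm{Cone}\,u'$. Both maps are therefore $4r$-isomorphisms. ∎

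**Proof of Theorem B.** Triangulate $N$. For a vertex $v$, let $Z_v$ be its closed star in the barycentric subdivision. The nonempty intersections of this closed cover are the dual blocks $Z_\alpha=\bigcap_{v\in\alpha}Z_v$, one for each simplex $\alpha$. Each is a cone, hence contractible.

If the triangulation is fine enough, then $Z_\alpha\subset B(x_\alpha,\delta)$ for points $x_\alpha$ in the given dense set. Let $X$ be the set of these points.

The Čech complex
$$0\to k_N\to\bigoplus_{\dim\alpha=0}k_{Z_\alpha}\to\dots\to\bigoplus_{\dim\alpha=n}k_{Z_\alpha}\to0$$
is exact, since each stalk is the augmented cochain complex of a simplex. Tensor it with $F$ and apply $\Pi$. This builds $F=\Pi F$ by $n$ cones from shifts of the objects
$$E_d=\bigoplus_{\dim\alpha=d}\Pi F_{Z_\alpha},\qquad 0\le d\le n.$$

By the barcode decomposition, a constructible object of $\mathcal T(\mathrm{pt})$ is a finite sum of shifts of sheaves $k_{[a,b)}$ with $-\infty<a<b\le\infty$. So by Lemma 5 and the hypothesis on $F$, each $\Pi F_{Z_\alpha}$ is at distance less than $9\delta$ from a finite sum of shifts of objects $\Pi k_{\{x_\alpha\}\times[a,b)}$. Such an object is $W_{(x_\alpha,a)}$ if $b=\infty$. Otherwise it is a shifted cone of $W_{(x_\alpha,a)}\to W_{(x_\alpha,b)}$.

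Taking direct sums of interleavings, each $E_d$ is at distance less than $18\delta$ from a finite sum of such objects. Applying Lemma 6 $n$ times gives an iterated cone $C$ of the required kind with
$$\gamma(F,C)<18\cdot8^n\,\delta.$$
Choose $\delta$ so that this is at most $\varepsilon$. The choice does not depend on $F$. ∎

## 5. A remark on uniformity

Both [ABC] and [GVZ] also obtain one finite set of fibres that serves for every $L$ at a given $\varepsilon$. Theorem B includes this for sheaves.

Our Floer-theoretic proof gives it as follows. The set $X$ in the proof of Proposition 2 depends only on $N$ and $\varepsilon$. As $\kappa\to\infty$, the points (2) tend to $X$, while their number is bounded by some $l_0$ independent of $\kappa$. The continuation estimate behind (H), applied to nearby fibres, gives
$$\gamma(V_{(x,a)},V_{(y,a)})=O\big(d(x,y)+\nu\big)$$
for any choices of perturbation data of size $\nu$. By Lemma 6, we can replace each fibre in $C$ by a translate of a fibre over $X$, defined with any prescribed such data. The extra error is $O\big(8^{l_0}(\kappa^{-1}+\nu)\big)$.

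In the convention $\nu=0$ of [GVZ], this error tends to zero. So $X$ serves for every $L$, and the choice of data for the fibre modules is immaterial. For $\nu>0$, this replacement needs $\nu$ small in terms of $L$ as well as $\varepsilon$, which is less than [ABC] obtain. The proof of Theorem A does not use this remark.
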